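\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ob}{{\bar 1}}
\newcommand{\Zb}{\bar Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Qp}{\overline{Q}{}'}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Obstruction flat boundaries in $\C^2$]{Obstruction flat boundaries in $\C^2$:\\ holomorphic quadratic forms and a gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Ebenfelt proved that the obstruction flat boundary of a bounded strictly pseudoconvex domain in $\C^2$ is locally spherical if some holomorphic vector field is approximately tangent to it. We go beyond this in two ways. First, a holomorphic quadratic form whose real part on the conormal bundle is nonnegative, and not identically zero, is enough. This covers a $C^1$ neighborhood of every real ellipsoid and of every strictly pseudoconvex Reinhardt domain, as well as domains that have no approximately tangent vector field. Second, we prove a gap theorem in which no holomorphic tensor is assumed. An obstruction flat boundary with nonnegative CR Yamabe constant, whose total $Q'$-curvature is within a universal constant of that of the sphere, bounds a domain biholomorphic to the ball.
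\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a bounded strictly pseudoconvex domain with smooth boundary $M$ and defining function $\rho$. Cheng and Yau \cite{ChY} solved Fefferman's Monge--Amp\`ere equation on $\Omega$, and Lee and Melrose \cite{LM} found that the boundary expansion of the solution contains logarithms. By work of Graham \cite{Gr}, the solution is smooth on $\overline\Omega$ exactly when one local CR invariant $\cO$ of $M$ vanishes. In that case $M$ is called \emph{obstruction flat}. The strong Ramadanov conjecture asserts that such a boundary is \emph{locally spherical}, that is, locally CR equivalent to the unit sphere.

Curry and Ebenfelt proved the conjecture when $M$ has an infinitesimal symmetry \cite{CE1}. In \cite[Theorem 1.3]{CE2} they proved it whenever there is a holomorphic vector field $X$ on $\overline\Omega$ for which $u=\overline{iX\rho}$ satisfies
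\begin{equation}\label{eq:CE}
(\im u)^2<(\re u)^2\quad\text{almost everywhere on }M .
\end{equation}
This includes a $C^1$ neighborhood of the ball. They later showed that the sphere is rigid among abstract obstruction flat structures that are $C^k$ close to it, for $k$ large \cite{CE4}. Recently Gregorovi\v c, Kossovskiy, Li and Shi \cite{GKLS} settled the case of real ellipsoids by computing $\cO$.

Our first result replaces the vector field by a symmetric $2$-tensor. Write $\rho_j=\partial\rho/\partial z_j$.

\begin{definition}
A \emph{holomorphic quadratic form} on $\overline\Omega$ is a symmetric tensor $S=\sum S^{jk}\partial_{z_j}\otimes\partial_{z_k}$ with coefficients holomorphic in $\Omega$ and smooth on $\overline\Omega$. Put $S(\partial\rho)=\sum S^{jk}\rho_j\rho_k$. We call $S$ \emph{conormally positive} if $\re S(\partial\rho)\ge0$ on $M$, with strict inequality at one point at least.
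\end{definition}

\begin{remark}
Changing $\rho$ multiplies $S(\partial\rho)|_M$ by a positive function. If $X$ satisfies \eqref{eq:CE}, then $S=-X\otimes X$ is conormally positive.
\end{remark}

\begin{theorem}\label{thm:quad}
Let $\Omega\subset\C^2$ be a smooth bounded strictly pseudoconvex domain that carries a conormally positive holomorphic quadratic form. If $\partial\Omega$ is obstruction flat, then it is locally spherical.
\end{theorem}

\begin{corollary}\label{cor:quad}
Let $\Omega\subset\C^2$ be a smooth bounded strictly pseudoconvex domain with obstruction flat boundary $M$.
\begin{itemize}
\item[(a)] If a holomorphic vector field $X\not\equiv0$ on $\overline\Omega$ satisfies $(\im u)^2\le(\re u)^2$ on $M$, then $M$ is locally spherical.
\item[(b)] Let $E$ be any real ellipsoid centered at $0$. If $M$ is sufficiently $C^1$ close to $\partial E$, then $\Omega$ is biholomorphic to the ball. The same holds if $\Omega$ is convex and $E\subset\Omega\subset\lambda E$, where $\lambda>1$ depends only on $E$.
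\item[(c)] Write $z_j=r_je^{it_j}$. If $\sum_j(\partial_{t_j}\rho)^2\le\sum_j(r_j\partial_{r_j}\rho)^2$ on $M$, then $M$ is locally spherical. This inequality holds in a $C^1$ neighborhood of every smooth bounded strictly pseudoconvex Reinhardt domain, complete or not.
\end{itemize}
\end{corollary}

Theorem \ref{thm:quad} combines the integral identity of \cite{CE2} with a unique continuation property of the CR curvature. It is strictly more general than \cite[Theorem 1.3]{CE2}: Proposition \ref{prop:tube} gives a domain in $\C^2$ with $S(\partial\rho)>0$ on which no holomorphic vector field satisfies \eqref{eq:CE}.

Our second result, which takes most of the work, assumes neither a holomorphic tensor nor any pointwise bound. It is stated in terms of two global CR invariants. If $R$ and $A$ denote the Webster curvature and torsion of a contact form $\theta$, these are the CR Yamabe constant and the total $Q'$-curvature,
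\[
Y(M)=\inf_\theta\frac{\int_M R\,\theta\wedge d\theta}{(\int_M\theta\wedge d\theta)^{1/2}},\qquad
\Qp(M)=\int_M(R^2-4|A_{11}|^2)\,\theta\wedge d\theta .
\]
The second is computed with any pseudo-Einstein $\theta$, and equals $-16\pi^2$ times the Burns--Epstein invariant \cite{CaY}. For the sphere, $Y=4\pi$ and $\Qp=16\pi^2$.

\begin{theorem}\label{thm:gap}
There is a universal constant $\epsilon_0>0$ with the following property. Let $\Omega\subset\C^2$ be a smooth bounded strictly pseudoconvex domain with
\[
Y(\partial\Omega)\ge0\qquad\text{and}\qquad\Qp(\partial\Omega)>16\pi^2-\epsilon_0 .
\]
If $\partial\Omega$ is obstruction flat, then $\Omega$ is biholomorphic to the unit ball.
\end{theorem}

This is a CR counterpart of the gap theorem of Chang, Qing and Yang \cite{CQY} for Bach flat $4$-manifolds. We deduce it from a statement about abstract CR manifolds, in which the smallness assumption is on a scale invariant integral.

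\begin{theorem}\label{thm:abstract}
For every $y>0$ there is $\epsilon>0$ with the following property. Let $M$ be a compact, connected, embeddable, strictly pseudoconvex CR $3$-manifold with $Y(M)\ge y$. Suppose that $M$ has a contact form of constant Webster curvature with
\[
\int_M|A_{11}|^2\,\theta\wedge d\theta<\epsilon .
\]
If $M$ is obstruction flat, then its universal cover is CR equivalent to the unit sphere.
\end{theorem}

The proof is a blow-up argument. In contrast with the Riemannian Bach equation, the equation $\cO=0$ has no regularity theory modulo diffeomorphisms to start from: its linearization on the sphere has an infinite dimensional space of nontrivial solutions \cite{CE4}. These solutions are nonembeddable directions, so embeddability must be used, and with constants that survive the blow-up. The main technical ingredient is Proposition \ref{prop:szego}, which gives estimates for the Szeg\H o projection that are independent of the size of $M$.

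\begin{remark}
We do not prove the full conjecture, nor the case of all convex or all star-shaped domains. The constant $\epsilon_0$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Outline of the Paper}
Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:forms} treats unique continuation and constructs conormally positive forms. Section \ref{sec:estimates} contains the a priori estimates. The theorems are proved in Section \ref{sec:proofs}.

\section{Strictly pseudoconvex CR $3$-manifolds}\label{sec:background}

\subsection{Pseudohermitian calculus and CR invariants}
We follow the conventions of \cite{CE2}, with unitary frames, so that $d\theta=i\theta^1\wedge\theta^\ob$. The Reeb field is $T$, the Tanaka--Webster connection is $\nabla$, and $\nabla_b$ is its horizontal part. Set $\Delta_b=-(\nabla_1\nabla_\ob+\nabla_\ob\nabla_1)$. Integrals are taken with respect to $\theta\wedge d\theta$, and $\|\cdot\|_p$ is the $L^p$ norm. On functions,
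\begin{equation}\label{eq:comm}
[\nabla_1,\nabla_\ob]=-i\nabla_0,\qquad[\nabla_\ob,\nabla_0]=A_{\ob\ob}\nabla_1 .
\end{equation}
On tensors the first formula acquires a constant multiple of $R$. Cartan's tensor and the obstruction are
\[
Q_{11}=-\tfrac16\nabla_1\nabla_1R-\tfrac i2RA_{11}+\nabla_0A_{11}+\tfrac{2i}3\nabla_1\nabla_\ob A_{11},\qquad
\cO=\tfrac13(\nabla_\ob\nabla_\ob-iA_{\ob\ob})Q_{11}.
\]
The function $\cO$ is real, and $M$ is locally spherical if and only if $Q=0$.

Let $M=\partial\Omega\subset\C^2$, with $\rho<0$ in $\Omega$ and $\theta=-i\partial\rho|_M$. Consider the equation
\begin{equation}\label{eq:aut}
\nabla_1\nabla_1u+iA_{11}u=0 .
\end{equation}
By \cite[Section 3]{CE2} and the Hartogs extension theorem, its smooth solutions are exactly the functions $u=\overline{iX\rho}$, where $X$ is holomorphic in $\Omega$ and smooth on $\overline\Omega$. The value of $X$ at a point of $M$ is a linear function of the $1$-jet of $\bar u$ there. By \cite[Corollary 5.1]{CE2}, if $M$ is obstruction flat, $u_1,u_2$ solve \eqref{eq:aut}, and $f$ is a CR function, then
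\begin{equation}\label{eq:identity}
\int_M\bar f\,u_1u_2\,|Q|^2=0 .
\end{equation}

\subsection{Embeddable CR manifolds}
Let $M$ be compact and embeddable. For every contact form and every real function $f$,
\begin{equation}\label{eq:sobolev}
Y(M)\|f\|_4^2\le\int_M\big(8|\nabla_1f|^2+Rf^2\big),
\end{equation}
and $Y(M)\le4\pi$ \cite{JL}. Takeuchi \cite[Theorems 1.1 and 1.4]{T} proved that $Y(M)$ is attained by a contact form of constant curvature, and that the CR Paneitz operator $P$ is nonnegative. The operator $P$ is real and symmetric. For a complex function $w$ and $\gamma=\nabla_\ob w$ it is given by
\[
Pw=\nabla_1(\nabla_\ob\nabla_1\gamma+i\nabla_0\gamma)=\nabla_1(2\nabla_\ob\nabla_1\gamma-\nabla_1\nabla_\ob\gamma+R\gamma).
\]
Pairing with $w$ gives the Bochner inequality of Chanillo, Chiu and Yang \cite{CCY}:
\begin{equation}\label{eq:bochner}
\|\nabla_\ob\gamma\|_2^2+\int_MR|\gamma|^2\le2\|\nabla_1\gamma\|_2^2,\qquad\gamma=\nabla_\ob w .
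\end{equation}

Suppose $M$ has a pseudo-Einstein contact form $\theta_0$, as hypersurfaces in $\C^2$ do. By \cite[Proposition 6.1]{CaY}, the integral of $R^2-4|A_{11}|^2$ for $e^\sigma\theta_0$ exceeds $\Qp(M)$ by a positive multiple of $\langle P\sigma,\sigma\rangle$. Hence a contact form attaining $Y(M)$ satisfies
\begin{equation}\label{eq:torsion}
4\|A_{11}\|_2^2\le Y(M)^2-\Qp(M).
\end{equation}

Let $\Pi$ be the Szeg\H o projection onto the $L^2$ CR functions. Since $M$ is embeddable, $\Pi$ preserves $C^\infty(M)$, and for smooth $v$ there is a smooth $w$ with $(1-\Pi)v=\nabla_1\nabla_\ob w$; see \cite{BG,BS,K}.

\subsection{Deformations of the sphere}
On $S^3\subset\C^2$ let $Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$. A function $\varphi$ with $|\varphi|<1$ defines the CR structure $J_\varphi$ whose holomorphic tangent bundle is spanned by $Z+\varphi\Zb$. Let $H_{p,q}$ be the spherical harmonics of bidegree $(p,q)$. Let $\mathfrak B$ be the space of smooth functions whose components in $H_{p,q}$ vanish unless $q-p\ge4$. For $\psi\in\mathfrak B$ let $\psi^0$ be the part with $q-p=4$, and set
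\[
\mathfrak B'=\{\psi\in\mathfrak B:\ \im\Zb^2\psi^0=0\}.
\]
We use the following two results. In both, the contact distribution is allowed to vary, by Gray's theorem.

\begin{theorem}[{\cite{CE3}, building on \cite{Bl,CL}}]\label{thm:slice}
For each $\eta>0$ there are $k$ and $\delta>0$ such that the following holds. Every smooth embeddable CR structure on $S^3$ that is $\delta$-close in $C^k$ to the standard one is carried to some $J_\varphi$, with $\varphi\in\mathfrak B'$ and $\|\varphi\|_{C^7}<\eta$, by a diffeomorphism $\eta$-close to the identity in $C^3$.
\end{theorem}

This is the slice theorem of \cite{CE3} for embeddable deformations, together with the continuity of the slice decomposition at the standard structure in the $C^\infty$ topology.

\begin{theorem}[{\cite[Theorem 1.2]{CE4}}]\label{thm:local}
For $k$ large, a smooth obstruction flat CR structure on $S^3$ that is sufficiently $C^k$ close to the standard one is equivalent to it.
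\end{theorem}

\section{Holomorphic tensors along the boundary}\label{sec:forms}

\subsection{Unique continuation}

\begin{lemma}\label{lem:uc}
Let $M=\partial\Omega\subset\C^2$.
\begin{itemize}
\item[(i)] A solution of \eqref{eq:aut} that vanishes on a nonempty open subset of $M$ vanishes identically.
\item[(ii)] If $M$ is obstruction flat and $Q$ vanishes on a nonempty open subset of $M$, then $Q\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the corresponding holomorphic vector field vanishes on an open subset of the boundary, and therefore on $\Omega$.

For (ii), write $dz_1\wedge dz_2|_M=\omega_1\,\theta\wedge\theta^1$. The tensor $\omega_1$ has no zeros, and $\nabla_\ob\omega_1=0$ because the form is closed. Thus $Q_{11}=\bar u\,\omega_1\omega_1$ for a smooth function $u$ on $M$. The equation $\cO=0$ becomes $\nabla_\ob\nabla_\ob\bar u-iA_{\ob\ob}\bar u=0$, which is the conjugate of \eqref{eq:aut}. Now apply (i).
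\end{proof}

\subsection{Existence of conormally positive forms}
After a complex linear change of coordinates, a real ellipsoid centered at $0$ has defining function
\[
\rho=|z|^2+\re(a_1z_1^2+a_2z_2^2)-1,\qquad0\le a_j<1 .
\]
The form in the next lemma is modeled on the classical quadratic integral attached to confocal quadrics.

\begin{lemma}\label{lem:ellipsoid}
On the boundary of this ellipsoid,
\[
S(\partial\rho):=(z_1\rho_1+z_2\rho_2)^2+\sum_j\frac{2a_j}{1-a_j^2}\,\rho_j^2
\]
is real and positive.
\end{lemma}

\begin{proof}
From $\rho_j=\bar z_j+a_jz_j$ we get $z_j=(\bar\rho_j-a_j\rho_j)/(1-a_j^2)$. Hence $\sum z_j\rho_j=\nu-\beta$, where
\[
\nu=\sum_j\frac{|\rho_j|^2}{1-a_j^2},\qquad\beta=\sum_j\frac{a_j\rho_j^2}{1-a_j^2},\qquad|\beta|<\nu .
\]
On the boundary $\re\sum z_j\rho_j=1$, so $\nu=1+\re\beta$. Therefore
\[
S(\partial\rho)=(1-i\im\beta)^2+2\beta=1+2\re\beta-(\im\beta)^2=\nu^2-|\beta|^2>0.\qedhere
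\]
\end{proof}

\begin{proposition}\label{prop:tube}
There is a smooth bounded strictly pseudoconvex domain $\Omega\subset\C^2$ with a holomorphic quadratic form satisfying $S(\partial\rho)>0$ on $\partial\Omega$, such that $X=0$ is the only holomorphic vector field on $\overline\Omega$ with $(\im u)^2\le(\re u)^2$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a closed nonorientable hyperbolic surface of Euler characteristic $-4$. It has a totally real embedding in $\C^2$ \cite{Gi}, which we may take to be real analytic. The embedding extends biholomorphically to a neighborhood of $\Sigma$ in its complexification. This complexification is the quotient by $\pi_1(\Sigma)$ of a neighborhood of the hyperbolic plane in the quadric $\{\zeta\in\C^3:\langle\zeta,\zeta\rangle=-1\}$, where $\langle\,,\rangle$ is the complex bilinear Lorentz form.

The function $\langle\zeta,\bar\zeta\rangle+1=2\langle\im\zeta,\im\zeta\rangle$ has a nondegenerate minimum along $\Sigma$, so it is strictly plurisubharmonic nearby. For small $r>0$ let $\Omega$ be the tube around $\Sigma$ defined by $\rho=\langle\zeta,\bar\zeta\rangle+\cos2r<0$.

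The form $\langle\,,\rangle$ induces a holomorphic metric $g$. The $g$-dual of $\partial\rho$ is $\bar\zeta+\langle\zeta,\bar\zeta\rangle\zeta$, whose square is $\langle\zeta,\bar\zeta\rangle^2-1$. Thus $S=-g^{-1}$ satisfies $S(\partial\rho)=\sin^22r$ on $\partial\Omega$.

Now let $X$ satisfy $\re u^2\ge0$. Choose a geodesic $\zeta(s)=x\cosh s+v\sinh s$ whose tangent vectors are dense in the unit tangent bundle of $\Sigma$. It extends to a map of the strip $|\im s|\le r$ into $\overline\Omega$, taking the edges to $\partial\Omega$. The function $f(s)=\langle X(\zeta(s)),\zeta'(s)\rangle$ is bounded and holomorphic. Since
\[
\overline{\zeta(s)}=\cosh(\bar s-s)\,\zeta(s)+\sinh(\bar s-s)\,\zeta'(s),
\]
we have $iX\rho=\sin(2\im s)f(s)$. So $\re f^2\ge0$ on the edges, and hence on the whole strip.

Suppose $f\not\equiv0$. By the open mapping theorem $f$ has no zero on the real axis, so $\re f$ has a strict constant sign there. By density, the odd function $v\mapsto\re\langle X,v\rangle$ does not change sign on the unit tangent bundle. It must then vanish, which is a contradiction. Thus $f\equiv0$. By density again $X$ vanishes on the totally real surface $\Sigma$, and so $X=0$.
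\end{proof}

\section{A priori estimates}\label{sec:estimates}

\subsection{The Szeg\H o projection}

\begin{proposition}\label{prop:szego}
Let $M$ be compact and embeddable with $Y(M)\ge y>0$, and let $\theta$ have constant curvature $R\in[0,1]$. Suppose that $\|\nabla_b^kA\|_\infty+\|\nabla_b^kA\|_4\le K$ for $0\le k\le2N$. Then for all smooth $v$,
\[
\|v-\Pi v\|_2\le C\|\nabla_\ob v\|_{4/3},\qquad
\sum_{j\le N}\|T^j\Pi v\|_2\le C\sum_{j\le N}\|T^jv\|_2 ,
\]
where $C$ depends only on $y$, $K$ and $N$.
\end{proposition}

\begin{proof}
For $(0,1)$-forms define
\[
\|g\|_*=\sup\{|\langle g,\gamma\rangle|:\ \|\gamma\|_4+\|\nabla_b\gamma\|_2\le1\},
\]
so that $\|g\|_*\le\|g\|_{4/3}$. Write $(1-\Pi)v=\nabla_1\gamma$ with $\gamma=\nabla_\ob w$. By \eqref{eq:bochner}, and by \eqref{eq:sobolev} applied to $|\gamma|$,
\[
\|\gamma\|_4+\|\nabla_b\gamma\|_2\le C\|(1-\Pi)v\|_2 .
\]
Since $\|(1-\Pi)v\|_2^2=\langle v,\nabla_1\gamma\rangle=-\langle\nabla_\ob v,\gamma\rangle$, we obtain
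\begin{equation}\label{eq:gap}
\|(1-\Pi)v\|_2\le C\|\nabla_\ob v\|_* .
\end{equation}
This proves the first estimate.

For the second, define operators on smooth functions by
\[
D_0=\nabla_\ob,\quad D_{j+1}=\nabla_0D_j-D_jT,\qquad\Pi_0=\Pi,\quad\Pi_{j+1}=T\Pi_j-\Pi_jT .
\]
By \eqref{eq:comm} and its conjugate, for $j\ge1$ we have $D_j=b_j\cdot\nabla_b$. Here $b_j$ is a universal polynomial, without constant term, in the tensors $\nabla_0^iA$ for $i<j$ and their conjugates. Expressing $\nabla_0$ by horizontal derivatives gives $\|b_j\|_\infty+\|\nabla_bb_j\|_4\le C$ for $j\le N$. One integration by parts and H\"older's inequality then give
\begin{equation}\label{eq:Dj}
\|D_jv\|_*\le C\|v\|_2,\qquad1\le j\le N .
\end{equation}

We show by induction that $\Pi_j$ has $L^2$ operator norm at most $C$ for $j\le N$. The Leibniz rule, applied to $D_0\Pi=0$, gives
\[
D_0\Pi_j=-\sum_{i=1}^j\binom jiD_i\Pi_{j-i}.
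\]
By \eqref{eq:gap}, \eqref{eq:Dj} and the inductive hypothesis, $(1-\Pi)\Pi_j$ is bounded. The Reeb field is skew-symmetric, so $\Pi_j$ is symmetric, and $\Pi_j(1-\Pi)$ is bounded as well. The Leibniz rule, applied to $\Pi^2=\Pi$, gives
\[
\Pi\,\Pi_j\Pi=-\sum_{0<i<j}\binom ji\Pi\,\Pi_i\Pi_{j-i}\Pi ,
\]
which is also bounded. As $\Pi_j=(1-\Pi)\Pi_j+\Pi\,\Pi_j(1-\Pi)+\Pi\,\Pi_j\Pi$, the induction is complete. Finally, $T^j\Pi=\sum_i\binom ji\Pi_iT^{j-i}$.
\end{proof}

\subsection{Local regularity in the slice}
The condition $\varphi\in\mathfrak B$ is not local, but it is preserved by multiplication by functions invariant under the Hopf circle action. We therefore work on the invariant open set $U=\{|z_1|>1/2\}\subset S^3$.

By a \emph{word} we mean a product $W$ of factors $Z$ and $\Zb$, and $|W|$ is its length. The Folland--Stein norm is $\|\psi\|_{(k)}=\sum_{|W|\le k}\|W\psi\|_2$. Recall that $Z:H_{p,q}\to H_{p-1,q+1}$ and $\Zb:H_{p,q}\to H_{p+1,q-1}$ multiply squared norms by $p(q+1)$ and $q(p+1)$ respectively. Thus $\|\psi\|_{(k)}^2$ is comparable to $\sum(p+1)^k(q+1)^k\|\psi_{p,q}\|_2^2$.

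Let $\cO(\varphi)$ be the obstruction of $J_\varphi$ with respect to the standard contact form $\theta_S$. By \cite[Section 4]{CE4}, it is a fixed smooth function of the vector
\[
\mathbf w=(W\varphi,W\bar\varphi)_{|W|\le6}.
\]
The formula given there for the linearization of $Q$ at $\varphi=0$ has complex antilinear part $\frac16Z^4\bar\varphi$. So the antilinear part of the linearization of $\cO$ is $\frac1{18}\Zb^2Z^4\bar\varphi$. Since $\cO$ is real, it follows that
\begin{equation}\label{eq:split}
\cO(\varphi)=L\varphi+\mathcal N(\mathbf w),\qquad L\varphi=\tfrac19\re\big(Z^2\Zb^4\varphi\big),
\end{equation}
where $\mathcal N$ is smooth and vanishes to second order at $0$.

\begin{lemma}\label{lem:linear}
For $\psi\in\mathfrak B$ we have $\|\psi\|_{(6)}\le C\big(\|L\psi\|_2+\|\im\Zb^2\psi^0\|_{(4)}\big)$.
\end{lemma}

\begin{proof}
Let $g=Z^2\Zb^4\psi$. On $H_{p,q}$ with $q\ge4$, each of the six factors multiplies the squared norm by at least $(p+1)(q+1)/5$. Hence $\|\psi\|_{(6)}\le C\|g\|_2$.

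Write $g=g_0+g_1$, where $g_0=Z^2\Zb^4\psi^0$ has components in the spaces $H_{p,p}$, and $g_1$ has components with $q>p$. Then $\|\re g\|_2^2=\|\re g_0\|_2^2+\frac12\|g_1\|_2^2$. On $H_{p,p}$ the operator $Z^2\Zb^2$ is a real scalar, so $\im g_0=Z^2\Zb^2\im\Zb^2\psi^0$. These facts bound $\|g\|_2$ as required.
\end{proof}

\begin{proposition}\label{prop:reg}
There is $\eta>0$ with the following properties. Let $\varphi_n\in\mathfrak B'$ satisfy $\|\varphi_n\|_{C^7}<\eta$ and $\cO(\varphi_n)=0$ on $U$.
\begin{itemize}
\item[(i)] The sequence $\varphi_n$ is bounded in $C^\infty_{\rm loc}(U)$.
\item[(ii)] Let $f_n>0$ be smooth and bounded in $C^2(U)$. Suppose $(J_{\varphi_n},f_n^2\theta_S)$ has constant curvature $R_n\in[0,1]$ on $U$. Then $f_n$ is bounded in $C^\infty_{\rm loc}(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $n$; ``bounded'' means uniformly in $n$. Let $X_1,X_2,X_3$ be real vector fields generating the action of $SU(2)$. They span $TS^3$, commute with $Z$ and $\Zb$, and preserve $\mathfrak B'$. Let $H^s$ denote the ordinary Sobolev spaces.

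(i) We prove by induction on $s$ that $\mathbf w$ is bounded in $H^s_{\rm loc}(U)$. For $s=1$ this holds because $\mathbf w$ is bounded in $C^1$. Assume it for $s-1$. Let $X^\alpha$ be a product of $s$ of the fields $X_i$, and put $g=X^\alpha\varphi\in\mathfrak B'$.

Each $X_i$ is a combination of $Z$, $\Zb$ and $[Z,\Zb]$ with smooth coefficients. So $Wg$ is bounded in $L^2_{\rm loc}(U)$ for $|W|\le4$. Differentiating \eqref{eq:split} gives
\begin{equation}\label{eq:diff}
Lg=-d\mathcal N(\mathbf w)X^\alpha\mathbf w+r\quad\text{on }U .
\end{equation}
Since $\mathbf w$ is bounded in $C^1\cap H^{s-1}_{\rm loc}$, the remainder $r$ is bounded in $L^2_{\rm loc}(U)$ by Moser's commutator estimate \cite[Chapter 13, Section 3]{Ta}. Also $|d\mathcal N(\mathbf w)|$ is at most a universal multiple of $\eta$.

Let $\chi\in C_c^\infty(U)$ be circle invariant, with $0\le\chi\le1$. Set
\[
a=\sum_{|W|=6}\|\chi^2Wg\|_2,\qquad b=\sum_{|W|=5}\|\chi Wg\|_2 .
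\]
The function $\psi=\chi^2g$ lies in $\mathfrak B$, and $\|[W,\chi^2]g\|_2\le C(b+1)$ for $|W|=6$. Moreover $\psi^0=\chi^2g^0$, so $\im\Zb^2\psi^0=\im[\Zb^2,\chi^2]g^0$. Each $Wg^0$ is a single Fourier component of $Wg$ for the circle action, and so obeys the same $L^2$ bounds with invariant weights. Hence $\|\im\Zb^2\psi^0\|_{(4)}\le C(b+1)$. Lemma \ref{lem:linear} and \eqref{eq:diff} now give
\[
a\le C_0\eta\,a+C(b+1),
\]
where $C_0$ is independent of $s$ and $\chi$. One integration by parts gives $b^2\le C(a+b)$. If $C_0\eta\le\frac12$, these two inequalities bound $a$ and $b$. This completes the induction.

(ii) The function $f$ satisfies $4\Delta_\varphi f+R_\varphi f=Rf^3$, where $\Delta_\varphi$ and $R_\varphi$ belong to $(J_\varphi,\theta_S)$. By (i) the coefficients are bounded in $C^\infty_{\rm loc}(U)$. The operator $\Delta_\varphi-\Delta_0$ is a combination of words of length at most $2$ with coefficients $O(\eta)$.

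Suppose $Wf$ is bounded in $H^{s-1}_{\rm loc}(U)$ for $|W|\le2$, as is the case for $s=1$. For $|\alpha|=s$ the function $g=X^\alpha f$ is then bounded in $L^2_{\rm loc}(U)$. By the differentiated equation, so is $\Delta_\varphi g$. Repeat the cutoff argument of (i), with words of lengths $2$ and $1$, using the estimate $\|\psi\|_{(2)}\le C(\|\Delta_0\psi\|_2+\|\psi\|_2)$. For $\eta$ small, independently of $s$, this bounds $Wf$ in $H^s_{\rm loc}(U)$ for $|W|\le2$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
The coordinate vector fields give the solutions $u_j=\overline{i\rho_j}$ of \eqref{eq:aut}. Apply \eqref{eq:identity} to $u_j$, $u_k$ and $f=S^{jk}$, and sum over $j,k$. Taking real parts, we get
\[
\int_M\re S(\partial\rho)\,|Q|^2=0 .
\]
The integrand is nonnegative, so $Q$ vanishes on the nonempty open set where $\re S(\partial\rho)>0$. By Lemma \ref{lem:uc}, $Q\equiv0$.
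\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
(a) If the inequality is strict somewhere, take $S=-X\otimes X$. Otherwise $\bar u=\pm iu$ on each component of $\{u\ne0\}$, and this set is dense by Lemma \ref{lem:uc}. By continuity $\bar u$ solves \eqref{eq:aut} on all of $M$. Then \eqref{eq:identity} gives $\int_M|u|^2|Q|^2=0$, so $Q=0$.

(b) For the form of Lemma \ref{lem:ellipsoid}, the inequality $\re S(\partial\rho)>0$ persists under small changes of the boundary points and their unit normals. It therefore holds on $C^1$ small perturbations of $\partial E$. It also holds for convex $\Omega$ with $E\subset\Omega\subset\lambda E$ and $\lambda$ close to $1$, because as $\lambda\to1$ any limit of supporting hyperplanes of such domains supports $E$. In both cases $M$ is locally spherical, compact and simply connected. Its developing map is then a CR diffeomorphism onto $S^3$. This map and its inverse extend holomorphically by the Hartogs theorem, giving a biholomorphism of $\Omega$ with the ball.

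(c) Take $S=\sum_jz_j^2\,\partial_{z_j}\otimes\partial_{z_j}$. Then
\[
4\re S(\partial\rho)=\sum_j(r_j\partial_{r_j}\rho)^2-\sum_j(\partial_{t_j}\rho)^2 .
\]
This is positive at a point of $M$ farthest from the origin, so $S$ is conormally positive. For a Reinhardt domain it is positive on all of $M$, which is a $C^1$ open condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Fix $\eta<1/10$ as in Proposition \ref{prop:reg}. Let $k$ be large enough for Theorem \ref{thm:slice} with this $\eta$, and for Theorem \ref{thm:local}. Fix an even integer $N\ge k+3$, and let $\ell=N+10$. Finally, let $m\ge4N$ be large enough in terms of $\ell$ for Step 1 below.

Suppose the theorem fails. Then there are manifolds $(M_n,\theta_n)$ that satisfy its hypotheses with $\|A_n\|_2\to0$, none of which is covered by the CR sphere. The constants $R_n$ are positive because $Y(M_n)>0$. Multiplying $\theta_n$ by a constant does not change $\|A_n\|_2$, so we may assume that
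\begin{equation}\label{eq:norm}
\max\Big\{R_n,\ \max_{j\le m}\|\nabla_b^jA_n\|_\infty\Big\}=1 .
\end{equation}
Let $p_n$ be a point where $\max_{j\le m}|\nabla_b^jA_n|$ is largest. We pass to subsequences freely, and assume $R_n\to R_\infty\in[0,1]$.

\medskip\noindent\emph{Step 1: a limit exists.}
Let $g_n=\theta_n^2+d\theta_n(\cdot,J_n\cdot)$ be the Webster metric. Let $V(r)$ be the volume of a ball of radius $r$, for either the Riemannian or the Carnot--Carath\'eodory distance, and let $d$ be the distance to its center. Applying \eqref{eq:sobolev} to $(r-d)_+$ gives
\[
\frac{V(r)}{r^4}\ge c\Big(\frac{V(r/2)}{(r/2)^4}\Big)^{1/2}\quad\text{if }Rr^2\le1,
\]
with $c=c(y)>0$. Since $V(r)/r^4$ stays away from zero as $r\to0$, iteration yields
\begin{equation}\label{eq:vol}
V(r)\ge c^2r^4\quad\text{if }Rr^2\le1 .
\end{equation}

The Levi-Civita connection of $g_n$ differs from $\nabla$ by a universal tensor that is affine in $A_n$. So \eqref{eq:norm} bounds the Levi-Civita derivatives of the curvature of $g_n$, and of $\theta_n$ and $J_n$, up to order $m/2-2$. With \eqref{eq:vol}, this gives a uniform lower bound for the injectivity radius \cite{CGT}. By the Cheeger--Gromov compactness theorem \cite{Pe} and the Arzel\`a--Ascoli theorem, $(M_n,\theta_n,J_n,p_n)$ converges to a complete pointed pseudohermitian manifold $(M_\infty,p)$. The number of derivatives that converge tends to infinity with $m$.

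The limit has $A=0$ and $R=R_\infty$. Its structure equations therefore have constant coefficients. By the Frobenius theorem and completeness, its universal cover is the sphere with a multiple of $\theta_S$ if $R_\infty>0$, and the Heisenberg group $\HH$ if $R_\infty=0$. We give $M_\infty$ the smooth structure of this quotient. For $m$ large, after smoothing the comparison maps, we have smooth embeddings $\Psi_n$ of an exhaustion of $M_\infty$ into $M_n$ with $\Psi_n(p)=p_n$, such that the pulled back structures converge in $C^\ell_{\rm loc}$.

\medskip\noindent\emph{Step 2: the limit is the Heisenberg group.}
If $R_\infty>0$, then $M_\infty$ is compact and $\Psi_n$ is a diffeomorphism for large $n$. The lifted CR structures on $S^3$ are obstruction flat and converge in $C^\ell$ to the standard one. By Theorem \ref{thm:local} they are eventually equivalent to it, contrary to the choice of $M_n$. Hence $R_\infty=0$, and \eqref{eq:norm} gives
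\begin{equation}\label{eq:one}
\max_{j\le m}|\nabla_b^jA_n|(p_n)=1\quad\text{for large }n .
\end{equation}

Write $M_\infty=\HH/\Gamma$, where $\Gamma\subset\HH\rtimes U(1)$ acts freely. Inequality \eqref{eq:sobolev} passes to the limit, with constant $y$ and $R=0$, for compactly supported functions. So \eqref{eq:vol} holds on $M_\infty$ for all $r$.

Elements of finite order in $\HH\rtimes U(1)$ have fixed points, so any $\tau\ne1$ in $\Gamma$ has infinite order. Suppose such a $\tau$ exists, and moves a lift of $p$ by the Carnot--Carath\'eodory distance $d_0$. For every integer $j\ge1$, each point of the ball of radius $r$ about $p$ then has at least $j$ preimages in a fixed ball of radius $r+jd_0$ in $\HH$. Thus $jV(r)\le C(r+jd_0)^4$. Letting $r\to\infty$ and then $j\to\infty$ contradicts \eqref{eq:vol}. Therefore $M_\infty=\HH$.

\medskip\noindent\emph{Step 3: convergent CR coordinates.}
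We first check the hypothesis of Proposition \ref{prop:szego}. Let $q_j=2m/(m-j)$ and $\alpha_j=\|\nabla_b^jA_n\|_{q_j}$ for $0\le j\le m$. Integration by parts and H\"older's inequality give $\alpha_j^2\le C\alpha_{j-1}\alpha_{j+1}$, with $C$ depending only on $m$. Hence
\[
\alpha_j\le C\alpha_0^{1-j/m}\alpha_m^{j/m}\le C .
\]
For $j\le m/2$ we have $q_j\le4$. Together with \eqref{eq:norm}, this bounds $\|\nabla_b^jA_n\|_4$ for $j\le2N$.

Identify $\HH$ with $S^3\setminus\{(0,1)\}$ by a Cayley transform, composed with a translation so that $p=(1,0)$. Let $h$ be one of the three CR functions
\[
h^0=(1-z_2)^2,\qquad h^1=z_1h^0,\qquad h^2=z_2h^0 .
\]
In terms of the homogeneous norm $|x|$ on $\HH$, the function $h$ and its Reeb derivatives are $O(|x|^{-4})$. Let $\chi_r$ be the dilate of a fixed cutoff function, equal to $1$ on $|x|\le r$ and supported in $|x|\le2r$. For $r\ge1$ we have, on $\HH$,
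\[
\|\nabla_\ob(\chi_rh)\|_{4/3}\le Cr^{-2},\qquad\sum_{j\le N}\|T^j(\chi_rh)\|_2\le C .
\]
Let $r_n\to\infty$ slowly enough, and transplant $\chi_{r_n}h$ by $\Psi_n$ to a function $v_n$ on $M_n$. Then $\|\nabla_\ob v_n\|_{4/3}\to0$, and $\sum_{j\le N}\|T^jv_n\|_2$ is bounded. By Proposition \ref{prop:szego}, the CR functions $h_n=\Pi v_n$ satisfy
\[
\|h_n-v_n\|_2\to0,\qquad\sum_{j\le N}\|T^jh_n\|_2\le C .
\]

Now pull everything back by $\Psi_n$. Since $h_n$ is CR, \eqref{eq:comm} gives $\Delta_bh_n=-iTh_n$. Therefore
\[
(\Delta_b-T^2)T^jh_n=-iT^{j+1}h_n-T^{j+2}h_n+[\Delta_b,T^j]h_n .
\]
The operator on the left is uniformly elliptic on compact sets. The commutator is a sum of second order operators applied to $T^ih_n$ with $i<j$. Interior elliptic estimates, with induction on even $s$ and then on $j$, show that $T^jh_n$ is bounded in $H^s_{\rm loc}$ for $j+s\le N$. Since $h_n\to h$ in $L^2_{\rm loc}$, it follows that $h_n\to h$ in $C^{N-2}_{\rm loc}$.

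The maps $F_n=(h_n^1/h_n^0,\ h_n^2/h_n^0)$ are thus CR for the structures pulled back from $M_n$. They converge to the inclusion $\iota:S^3\to\C^2$ in $C^{N-2}$ on compact subsets of $S^3\setminus\{(0,1)\}$.

\medskip\noindent\emph{Step 4: gain of derivatives.}
Let $\chi\in C^\infty(S^3)$ equal $1$ on $U'=\{|z_1|>1/4\}$ and vanish near $(0,1)$. For large $n$ the map $\iota+\chi(F_n-\iota)$ is a smooth embedding of $S^3$ in $\C^2$. The CR structures induced by these embeddings converge in $C^k$ to the standard one. On $U'$ they agree with the structures pulled back from $M_n$.

By Theorem \ref{thm:slice}, diffeomorphisms $\eta$-close to the identity in $C^3$ turn them into structures $J_{\varphi_n}$ with $\varphi_n\in\mathfrak B'$ and $\|\varphi_n\|_{C^7}<\eta$. In this way $(U,J_{\varphi_n})$ is identified with an open subset of $M_n$, and in particular $\cO(\varphi_n)=0$ on $U$. The point $p_n$ corresponds to a point of the compact set $\{|z_1|\ge3/4\}\subset U$. The form $\theta_n$ corresponds to $f_n^2\theta_S$, where $f_n$ is bounded in $C^2(U)$ and bounded away from zero.

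By Proposition \ref{prop:reg}, $\varphi_n$ and $f_n$ are bounded in $C^\infty_{\rm loc}(U)$, and hence so is the torsion $A_n$. Since $\|A_n\|_2\to0$, we conclude that $A_n\to0$ in $C^\infty_{\rm loc}(U)$. This contradicts \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\epsilon$ be the constant of Theorem \ref{thm:abstract} for $y=1$, and set $\epsilon_0=\min\{4\epsilon,8\pi^2\}$. The boundary $M$ of a smooth bounded pseudoconvex domain in $\C^2$ is connected. Choose a contact form of constant curvature attaining $Y(M)$. Since $0\le Y(M)\le4\pi$, inequality \eqref{eq:torsion} gives
\[
Y(M)^2\ge\Qp(M)>8\pi^2,\qquad4\|A_{11}\|_2^2\le16\pi^2-\Qp(M)<4\epsilon .
\]
By Theorem \ref{thm:abstract}, $M$ is covered by the CR sphere, say with $d$ sheets. A pseudo-Einstein contact form lifts to the cover, so $\Qp(M)=16\pi^2/d$. As $\Qp(M)>8\pi^2$, we have $d=1$. The resulting CR diffeomorphism $M\to S^3$ extends to a biholomorphism of $\Omega$ onto the unit ball.
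\end{proof}

\end{document}
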